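# The L3–L6 schemes for subdiffusion are stable and of full order on graded meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The L$k$ scheme approximates the Caputo derivative of order $\alpha\in(0,1)$ by interpolation of degree $k$. Its stability on graded meshes was known for $k\le2$. We prove it for all $k\le6$, all $\alpha$ and all grading exponents, with constants independent of the final time. We deduce pointwise error bounds of order $k+1-\alpha$ for singular solutions of semilinear problems. For $k\le5$ we also prove that the variable-step operator is positive definite. Neither range of $k$ can be extended.

## 1. The problem and the results

Let $\omega(t)=t^{-\alpha}/\Gamma(1-\alpha)$ and $\partial^\alpha v(t)=\int_0^t\omega(t-s)v'(s)\,ds$. For a mesh $0=t_0<\dots<t_N$ put
$$I_j=[t_{j-1},t_j],\qquad \tau_j=t_j-t_{j-1},\qquad \rho_j=\tau_j/\tau_{j-1},\qquad d_{nj}=t_n-t_{j-1}.$$
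Given values $V^j$, let $\Pi V$ be, on $I_j$, the polynomial of degree at most $k$ interpolating them at $t_{j-k},\dots,t_j$. For $j<k$ we allow either standard start:

* **(S1)** interpolate at $t_0,\dots,t_j$ with degree $j$;
* **(S2)** set $t_{-i}=-i\tau_1$ and $V^{-i}=V^0$.

The L$k$ operator is $LV^n=\partial^\alpha(\Pi V)(t_n)$. Let $A\ge0$ be a self-adjoint operator on a real Hilbert space $H$, such as the Dirichlet operator $-\Delta$ or a finite element version of it. The scheme is
$$LU^n+AU^n=F^n,\qquad 1\le n\le N.\tag{1.1}$$
Solutions of subdiffusion equations typically have a $t^\alpha$ singularity at $t=0$. One therefore wants to use (1.1) on the graded mesh $t_j=T(j/N)^r$, $r\ge1$.

### Previous results

* **$k=1$.** Stynes, O'Riordan and Gracia [3] proved order $2-\alpha$ on graded meshes. Kopteva and Meng [4] proved sharp pointwise bounds.
* **$k=2$.** For a variant with a forward stencil, Kopteva [5] proved pointwise bounds of order $3-\alpha$, and Quan and Wu [6] proved positive semidefiniteness. In October 2026, Quan, Wang, Wang and Yang [7] obtained error bounds for that variant when $0.86\le\rho_j\le1.16$. In the same month, Kopteva and Wang [8] gave the first graded-mesh analysis of (1.1) with $k=2$.
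* **$k\ge3$.** These schemes go back to [9]. On uniform meshes they are analysed in [10] for $k=3$, and by Shi, Chen, Yan and Cao [11] for $k\le6$ with starting corrections. Kumari et al. [12] bound the truncation error for $k=3$ on graded meshes, but their convergence analysis is for $r=1$.

Galerkin methods of high order on graded meshes are known, for example [13]. For the L$k$ schemes with $k\ge3$, I know of no stability or convergence theorem on graded meshes, and no variable-step positivity theorem.

### New results

**Theorem 1 (stability).** Let $2\le k\le6$, $0<\alpha<1$, $0\le\theta<1$ and $\Lambda>0$.

(a) If $\sum_{j\ge2}(\log\rho_j)^2\le\Lambda^2$, the solution of (1.1) satisfies
$$\|A^\theta U^n\|\le C\Big(t_n^{-\alpha\theta}\|U^0\|+\sum_{j=1}^n\tau_j\,d_{nj}^{\,\alpha(1-\theta)-1}\|F^j\|\Big),\qquad C=C(k,\alpha,\theta,\Lambda).$$

(b) There is $\delta=\delta(k,\alpha,\Lambda)>0$ with the following property. Suppose that $|\log\rho_j|\le\Lambda$ for all $j$, that $\tau_j\le e^\Lambda\tau_n$ for $j\le n$, and that $|\log\rho_j|>\delta$ for at most $K$ indices. Then
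$$\|A^\theta U^n\|\le Ct_n^{-\alpha\theta}\Big(\|U^0\|+\max_{j\le n}t_j^\alpha\|F^j\|\Big),\qquad C=C(k,\alpha,\theta,\Lambda,K).$$

The constants do not depend on $A$, $N$ or $t_N$, and $\Lambda$ need not be small. On a graded mesh, $\rho_2=2^r-1$ and $0\le\log\rho_j\le(r-1)\log\frac j{j-2}$ for $j\ge3$. So (a) covers **every graded mesh**, with $\Lambda$ depending only on $r$.

**Theorem 2 (convergence).** Let $2\le k\le6$ and $p=k+1-\alpha$. Let $f(t,\cdot):H\to H$ have Lipschitz constant $\kappa$. Let $u\in C([0,T];H)\cap C^{k+1}((0,T];H)$ solve $\partial^\alpha u+Au=f(t,u)$ on $(0,T]$. Suppose that, for some $\sigma>0$,
$$t\|u'(t)\|+t^{k+1}\|u^{(k+1)}(t)\|\le C_ut^\sigma .$$
Take a mesh of $[0,T]$ as in Theorem 1(a). If $\kappa>0$, assume that $\max_j\tau_j$ is below a threshold depending on $k,\alpha,\Lambda,\kappa$. Then $LU^n+AU^n=f(t_n,U^n)$, $U^0=u(0)$, has a unique solution, and
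$$\|u(t_n)-U^n\|\le C\sum_{j=1}^n d_{nj}^{\alpha-1}\,\tau_j^{p+1}\,t_j^{\sigma-k-1},\qquad C=C(k,\alpha,\sigma,\Lambda,\kappa,T,C_u).\tag{1.2}$$
On the graded mesh, with $q=r(1+\sigma-\alpha)$,
$$\|u(t_n)-U^n\|\le C\,t_n^\sigma\begin{cases}n^{-\min(p,q)},&q\ne p,\\ n^{-p}(1+\log n),&q=p.\end{cases}\tag{1.3}$$

In the typical case $\sigma=\alpha$, the maximum error is $O(N^{-\min(r\alpha,\;k+1-\alpha)})$. The error at time $T$ is $O(N^{-(k+1-\alpha)})$ as soon as $r>k+1-\alpha$. This raises the proved order of the family on graded meshes from $3-\alpha$ to $7-\alpha$.

**Theorem 3 (positivity).** Let $2\le k\le5$ and use (S2). There are $\delta,c>0$, depending only on $k$ and $\alpha$, such that if all $|\log\rho_j|\le\delta$, then for all $N$ and all $V^0,\dots,V^N\in H$,
$$\sum_{n=1}^N\langle LV^n,V^n-V^{n-1}\rangle\ge c\sum_{n=1}^N\tau_n^{-\alpha}\|V^n-V^{n-1}\|^2 .$$

As an application, let $LU^n=-\nabla\mathcal E(U^n)$ with $\mathcal E+\frac\kappa2\|\cdot\|^2$ convex, as for the Allen–Cahn energy. Then
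$$\mathcal E(U^n)-\mathcal E(U^{n-1})\le-\langle LU^n,U^n-U^{n-1}\rangle+\tfrac\kappa2\|U^n-U^{n-1}\|^2.$$
Under the hypotheses of Theorem 3, summation gives $\mathcal E(U^n)\le\mathcal E(U^0)$ for all $n$, provided all $\kappa\tau_j^\alpha\le2c$.

**Proposition 4 (sharpness).** For each $k\ge7$, Theorem 1 fails on uniform meshes when $\alpha$ is close to $1$. The same holds for Theorem 3 when $k=6$.

The numbers $\delta$ and $C$ are not explicit. In particular, the explicit step-ratio ranges of [6, 7] for $k=2$ are not superseded.

### The idea

Quan and Wu [1] prove positivity of the L2-1$_\sigma$ operator by splitting its matrix into two parts. One part carries all the memory. It is positive semidefinite because its entries are monotone, by a criterion from [2]. The other part is diagonal.

We keep this splitting, but let the second part be a band of large fixed width. A band involves only boundedly many step ratios per row, so it can be compared with a Toeplitz matrix and analysed through its symbol. This proves Theorem 3.

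For Theorem 1 we make the same splitting multiplicatively. A monotone kernel again carries the memory, and the remaining factor is banded up to a small tail. We invert that factor by the classical tools of frozen coefficients and Gelfand's proof of Wiener's lemma.

## 2. Basic estimates

From now on all $|\log\rho_j|\le\Lambda$. Steps whose indices differ by a bounded amount are then comparable. For $\beta>0$ and $0<\gamma<1$, comparison with integrals gives
$$\sum_{n\ge j}\frac{\tau_n}{d_{nj}^{1+\beta}}\le\frac{1+1/\beta}{\tau_j^{\beta}},\qquad \sum_{j\le n}\frac{\tau_j}{d_{nj}^{1+\beta}}\le\frac{1+1/\beta}{\tau_n^{\beta}},\qquad \sum_{n=j}^N\tau_nd_{Nn}^{\gamma-1}\le\frac{d_{Nj}^\gamma}\gamma.\tag{2.1}$$
If $v$ is absolutely continuous, and Lipschitz near $t$, integration by parts gives
$$\partial^\alpha v(t)=\omega(t)(v(t)-v(0))+\int_0^t|\omega'(t-s)|\,(v(t)-v(s))\,ds.\tag{2.2}$$
Write $\Pi V=\sum_jV^j\phi_j$ and $LV^n=\sum_{j=0}^nL_{nj}V^j$. Define lower triangular matrices
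$$X^{\beta}_{nj}=(\tau_j/d_{nj})^{1+\beta},\qquad Y_{nj}=\tau_n\tau_j/d_{nj}^2\qquad(1\le j\le n).$$
The superscript on $X$ is a label, not a matrix power.

**Lemma 5.**

(i) $L_{nn}\ge\omega(\tau_n)$, $|L_{n0}|\le Ct_n^{-\alpha}$, and $|L_{nj}|\le C\tau_jd_{nj}^{-1-\alpha}$ for $1\le j\le n$.

(ii) Let $v$ be as in (2.2) with $t=t_n$, and put $\chi=\Pi v-v$. Suppose $\|\chi\|\le\eta_i$ on $I_i$ for $i<n$, and $\|\chi(t)\|\le\eta_n(t_n-t)/\tau_n$ on $I_n$. Then
$$\|Lv^n-\partial^\alpha v(t_n)\|\le C\sum_{i\le n}X^\alpha_{ni}\,\tau_i^{-\alpha}\eta_i .$$

*Proof.* (i) The function $\phi_n$ vanishes before $t_{n-1}$ and takes values in $[0,1]$ on $I_n$. So (2.2) gives $L_{nn}\ge\omega(\tau_n)$.

For $j\ge1$, $\phi_j$ is supported in $[t_{j-1},t_{j+k}]$, and $|\phi_j|+\tau_j|\phi_j'|\le C$. If $n\le j+k$, the definition of $L$ gives $|L_{nj}|\le C\tau_j^{-\alpha}$, as required. If $n>j+k$, use (2.2) and $t_n-t_{j+k}\ge c\,d_{nj}$. Finally,
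$$|L_{n0}|\le C\tau_1^{-1}\int_0^{t_{\min(k,n)}}\omega(t_n-t)\,dt\le Ct_n^{-\alpha}.$$

(ii) Apply (2.2) to $\chi$, which vanishes at $0$ and $t_n$. On $I_i$ with $i<n$ we have $t_n-t\ge c\,d_{ni}$. ∎

In particular (1.1) is uniquely solvable. We also use the interpolation remainder: for $i\ge k$ and $t\in I_i$,
$$\|\chi(t)\|\le C\tau_i^k(t_i-t)\max_{[t_{i-k},t_i]}\|v^{(k+1)}\|.\tag{2.3}$$

## 3. The symbol

On the unit mesh $t_j=j$ with (S2), we have $L_{nj}=\ell_{n-j}$ for $j\ge1$. By Lemma 5(i), $\ell(z)=\sum_{l\ge0}\ell_lz^l$ is continuous on $|z|\le1$. Since $L$ annihilates constants and $L_{n0}\to0$, we have $\ell(1)=0$.

**Lemma 6.**

(i) If $k\le6$, then $\ell(z)\notin(-\infty,0]$ for $|z|\le1$, $z\ne1$.

(ii) If $k\le5$, then $\operatorname{Re}\dfrac{\ell(z)}{1-z}>0$ for $|z|=1$, $z\neq1$.

*Proof.* Put $w=1-z$, and let $D_i=\sum_{l=1}^iw^l/l$ be the symbol of the $i$-step backward differentiation formula (BDF).

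**Step 1: reduction to BDF symbols.** Newton's formula with backward differences reads, for $0\le s\le1$,
$$\Pi V(j-s)=V^j-\sum_{i=1}^k\frac{b_i(s)}i\nabla^iV^j,\qquad b_i(s)=s\prod_{l=1}^{i-1}\Big(1-\frac sl\Big).$$
Hence, for $|z|<1$,
$$\ell(z)=\sum_{m\ge0}z^m\sum_{i=1}^k\frac{w^i}i\int_0^1\omega(m+s)\,b_i'(s)\,ds.\tag{3.1}$$
For $1\le i\le k$ and $x>0$ put
$$c_i(x)=\int_0^1e^{-xs}b_i'(s)\,ds=e^{-x}b_i(1)+x\int_0^1e^{-xs}b_i(s)\,ds,$$
and set $c_{k+1}=0$. Since $b_1\ge b_2\ge\dots\ge0$ on $[0,1]$, the differences $c_i-c_{i+1}$ are nonnegative. Their sum is $c_1=(1-e^{-x})/x$.

Insert $\omega(t)=\frac{\sin\pi\alpha}\pi\int_0^\infty e^{-xt}x^{\alpha-1}dx$ into (3.1) and sum by parts in $i$:
$$\ell(z)=\frac{\sin\pi\alpha}{\pi}\sum_{i=1}^k\int_0^\infty\frac{D_i(z)}{1-e^{-x}z}\,\big(c_i(x)-c_{i+1}(x)\big)\,x^{\alpha-1}dx.\tag{3.2}$$
By dominated convergence, (3.2) holds for all $|z|\le1$, $z\ne1$. In particular $\ell>0$ on $[-1,1)$.

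**Step 2: signs of the BDF symbols.** Let $|z|=1$, $\operatorname{Im}z<0$ and $y=|w|^2$. Then $\operatorname{Im}w>0$, $\operatorname{Re}w=y/2>0$, and $w^{l+1}=y(w^l-w^{l-1})$. This recurrence gives:

| $i$ | $60\operatorname{Im}D_i/\operatorname{Im}w$ | $60\operatorname{Im}(D_i/w)/\operatorname{Im}w$ | $120\operatorname{Re}(D_i/w)$ |
|---|---|---|---|
| 1 | $60$ | $0$ | $120$ |
| 2 | $60+30y$ | $30$ | $120+30y$ |
| 3 | $60+10y+20y^2$ | $30+20y$ | $120-10y+20y^2$ |
| 4 | $60+10y-10y^2+15y^3$ | $30+5y+15y^2$ | $120-10y-25y^2+15y^3$ |
| 5 | $60+10y+2y^2-21y^3+12y^4$ | $30+5y-9y^2+12y^3$ | $120-10y-y^2-33y^3+12y^4$ |
| 6 | $60+10y+2y^2+9y^3-28y^4+10y^5$ | $30+5y+y^2-18y^3+10y^4$ | not used |

Apart from the entry $0$, all these polynomials are positive for $y\ge0$. (The sign in the last column is known from the gradient stability of BDF methods [14].)

To verify this, note that $10-10y+15y^2$, $5-9y+12y^2$ and $120-10y+20y^2$ have negative discriminant. Also $y^3(21-12y)<12$ and $y^3(18-10y)<12$, because $y^3(a-by)\le27a^4/(256b^3)$. The three remaining entries equal
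$$(y-2)^2(10y^3+12y^2+17y)+(22y^2-58y+60),$$
$$15y(y-2)^2+(35y^2-70y+120),$$
$$(y-2)^2(12y^2+15y)+(11y^2-70y+120).$$
In each, the last quadratic has negative discriminant.

**Step 3: conclusion.** For such $z$, put $\zeta=1-e^{-x}z=(1-e^{-x})+e^{-x}w$. For $i\le6$,
$$|\zeta|^2\operatorname{Im}(D_i/\zeta)=(1-e^{-x})\operatorname{Im}D_i+e^{-x}y\operatorname{Im}(D_i/w)>0 .$$
By (3.2), $\operatorname{Im}\ell>0$ on the open lower semicircle. It vanishes on $[-1,1]$, so it is positive in the open lower half-disc by the minimum principle. Conjugation and Step 1 complete the proof of (i).

For $i\le5$, put $g=D_i/w$. Then
$$|\zeta|^2\operatorname{Re}(g/\zeta)=\operatorname{Re}g\operatorname{Re}\zeta+\operatorname{Im}g\operatorname{Im}\zeta>0.$$
Together with (3.2), conjugation and $\ell(-1)>0$, this gives (ii). ∎

## 4. Proof of Theorem 3

Take $\delta\le1$. Extend the mesh to all $j\in\mathbb Z$ by $\tau_j=\tau_1$ for $j\le0$ and $\tau_j=\tau_N$ for $j>N$. Put $v_j=V^j-V^{j-1}$ for $1\le j\le N$, and $v_j=0$ otherwise.

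Let $\psi_j$ be the interpolant of the sequence $(\mathbf 1_{i\ge j})_{i\in\mathbb Z}$. The cardinal functions of the extended mesh are $\phi_j=\psi_j-\psi_{j+1}$. Define
$$M_{nj}=\int_{-\infty}^{t_n}\omega(t_n-t)\psi_j'(t)\,dt,\qquad \Sigma=M+M^{\mathsf T}.$$
Then $M$ is lower triangular and $LV^n=\sum_jM_{nj}v_j$. For $n>j$ consider the mixed differences, whose sign is the central monotonicity condition in [1]:
$$W_{nj}=(\Sigma_{n,j+1}-\Sigma_{nj})-(\Sigma_{n+1,j+1}-\Sigma_{n+1,j}).$$

**Step 1: monotonicity outside a band.** For $n>j+k$, integration by parts gives
$$W_{nj}=\int G_n(t)\phi_j(t)\,dt,\qquad G_n(t)=\int_{t_n}^{t_{n+1}}\omega''(s-t)\,ds>0 .$$
On a uniform mesh $\int\phi_j=\tau_j$, because the translates of $\phi_j$ sum to $1$. For small $\delta$, continuity therefore gives $\int\phi_j\ge\tau_j/2$. Also $\int|\phi_j|\le C\tau_j$.

Let $m_0\ge2k$, $\delta\le1/m_0$ and $n-j\ge m_0$. The interval $[t_{j-1},t_{j+k}]$ has length at most $C\tau_j$ and distance at least $c\,m_0\tau_j$ from $t_n$. On it, $\max G_n\le(1+C/m_0)\min G_n$. Fixing $m_0$ large enough, we obtain
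$$W_{nj}\ge\tfrac14\tau_j\min_{[t_{j-1},t_{j+k}]}G_n>0\qquad(n-j\ge m_0).\tag{4.1}$$

**Step 2: the splitting.** The extended steps are bounded below, so $\Sigma_{nj}\to0$ as $n-j\to\infty$. Telescoping gives
$$\Sigma_{ab}=\sum_{n\ge a}\sum_{j<b}W_{nj}\qquad(a\ge b).$$
By (4.1) only finitely many terms are negative, so the series converges absolutely. Consequently
$$2\sum_n\langle LV^n,v_n\rangle=\sum_{j<n}W_{nj}\|v_{j+1}+\dots+v_n\|^2=\mathcal A_m+\mathcal B_m .$$
Here $\mathcal A_m$ collects the terms with $n-j>m$, and $\mathcal B_m$ the others. For $m\ge m_0$ we have $\mathcal A_m\ge0$.

**Step 3: the band on the unit mesh.** Here $W_{nj}=W_{n-j}$, where
$$W_l=(\ell_{l+1}-\ell_l)+(\ell_{1-l}-\ell_{-l}),\qquad \ell_l=0\text{ for }l<0.$$
This formula defines an even summable sequence on $\mathbb Z$, with $\sum_lW_lz^l=-2\operatorname{Re}((1-\bar z)\ell(z))$ for $|z|=1$. Subtracting from its value $0$ at $z=1$ gives
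$$\sum_{l\ge1}W_l|1-z^l|^2=2\operatorname{Re}((1-\bar z)\ell(z)).$$

The Toeplitz form $\mathcal B_m$ has symbol
$$B_m(z)=\sum_{l=1}^mW_l\,|1+z+\dots+z^{l-1}|^2,$$
which is nondecreasing in $m$ for $m\ge m_0$. For $z\ne1$ its limit is $2\operatorname{Re}(\ell(z)/(1-z))$, which is positive by Lemma 6(ii). At $z=1$ its limit is $+\infty$, because (4.1) gives $W_l\ge c\,l^{-2-\alpha}$ for $l\ge m_0$.

The increasing open sets $\{B_m>0\}$ thus cover the unit circle. By compactness, there are $m\ge m_0$ and $c>0$ with $B_m\ge4c$. Parseval's identity gives $\mathcal B_m\ge4c\sum\|v_n\|^2$ on the unit mesh.

**Step 4: perturbation.** Fix this $m$, and write $\mathcal B_m$ in the variables $\tau_n^{-\alpha/2}v_n$. Its matrix has fewer than $2m$ nonzero diagonals. On each diagonal, the entries are one fixed continuous function of boundedly many neighbouring step ratios.

For small $\delta$, each entry is within $c/m$ of its unit-mesh value. The perturbation then has norm at most $2c$. So $\mathcal B_m\ge2c\sum\tau_n^{-\alpha}\|v_n\|^2$, which proves the theorem. ∎

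## 5. Proof of Theorem 1

Truncating the mesh preserves the hypotheses, so it suffices to estimate $U^N$. Put
$$\gamma=\alpha(1-\theta),\qquad h_j=\tau_jd_{Nj}^{\gamma-1},\qquad \mathbf L=(L_{nj})_{1\le j\le n\le N}.$$
We shall bound the entries of $(\mathbf L+\lambda)^{-1}$ uniformly in $\lambda\ge0$.

### 5.1 Two matrix norms

Let $Z$ be lower triangular, with entries that are bounded functions of $\lambda\ge0$. Write $|Z_{nj}|$ for the **supremum over $\lambda$** of the absolute value, and set
$$\|Z\|_a=\max_j h_j^{-1}\sum_nh_n|Z_{nj}|,\qquad \|Z\|_b=\max_nt_n^\alpha\sum_j|Z_{nj}|\,t_j^{-\alpha}.$$
Both norms are submultiplicative and monotone in the $|Z_{nj}|$. We write $\|Z\|$ for $\|Z\|_a$ in case (a) and for $\|Z\|_b$ in case (b).

**Lemma 7.** $\|X^\beta\|\le C_\beta$ for every $\beta>0$, and $\|Y\|\le C$. In case (b) these constants do not depend on $\delta$ or $K$.

*Proof.* (a) Fix $j$ and put $x_n=\tau_n/d_{nj}$ for $n\ge j$. Then $x_j=1$ and
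$$\rho_{n+1}x_n=\frac{x_{n+1}}{1-x_{n+1}}\ge x_{n+1}+x_{n+1}^2 .$$
So $x_{n+1}^2\le x_n-x_{n+1}+(\rho_{n+1}-1)x_n$. Summation and the Cauchy–Schwarz inequality give
$$\sum x_n^2\le2+\Lambda e^\Lambda\Big(\sum x_n^2\Big)^{1/2}.$$
Hence $\sum x_n^2\le C$.

Let $Z$ be $X^\beta$ or $Y$, and put $z_n=\tau_nZ_{nj}/\tau_j$. Then $z_n\le\tau_n/d_{nj}$. Also $\sum z_n\le C$, by (2.1) for $X^\beta$ and by the last bound for $Y$. For each $n$, either $d_{Nn}\ge d_{Nj}/2$ or $d_{nj}\ge d_{Nj}/2$. Therefore
$$h_j^{-1}\sum_nh_nZ_{nj}=\sum_{n=j}^N\Big(\frac{d_{Nj}}{d_{Nn}}\Big)^{1-\gamma}z_n\le2\sum_{n=j}^N z_n+2d_{Nj}^{-\gamma}\sum_{n=j}^N\tau_nd_{Nn}^{\gamma-1}\le C .$$

(b) Here $X^\beta_{nj}\le C\tau_n^\beta\tau_jd_{nj}^{-1-\beta}$, and $Y$ obeys this bound with $\beta=1$. In $\sum_jZ_{nj}t_j^{-\alpha}$, the terms with $t_j\ge t_n/2$ contribute at most $Ct_n^{-\alpha}$ by (2.1). The others have $d_{nj}\ge t_n/2$ and contribute at most $Ct_n^{-1}\sum_{j\le n}\tau_jt_j^{-\alpha}\le Ct_n^{-\alpha}$. ∎

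We shall use the following observation twice. Split $\{1,\dots,N\}$ into $\nu$ intervals, and let $Z_0$ be the corresponding block diagonal part of $Z$. If $Z_0$ is invertible, then $I-Z_0^{-1}Z$ is strictly block triangular, so
$$Z^{-1}=\sum_{i=0}^{\nu-1}(I-Z_0^{-1}Z)^iZ_0^{-1}.\tag{5.1}$$
Thus $\|Z^{-1}\|$ is bounded in terms of $\nu$, $\|Z\|$ and the norms of the inverses of the diagonal blocks.

### 5.2 Splitting off the memory

Let $\Phi(t)=t^\alpha E_{\alpha,\alpha+1}(-\lambda t^\alpha)$ for $t>0$, and $\Phi(t)=0$ for $t\le0$. We use these standard facts on Mittag-Leffler functions [15], for $t>0$:

* $\partial^\alpha\Phi+\lambda\Phi=1$.
* $\lambda\Phi(t)=1-E_\alpha(-\lambda t^\alpha)\in[0,1]$, and $E_\alpha(-x)\to0$ as $x\to\infty$.
* $\Phi'$ is completely monotone and strictly decreasing, with $0<\Phi'(t)\le Ct^{\alpha-1}/(1+\lambda t^\alpha)$.

Bernstein's representation of $\Phi'$ as a Laplace transform then gives
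$$|\Phi^{(l+1)}(t)|\le C_lt^{-l}\Phi'(t/2)\le C_lt^{\alpha-1-l},$$
uniformly in $\lambda$. Define
$$\Phi_j(t)=\Phi(t-t_{j-1})-\Phi(t-t_j),\qquad R_{nj}=\Phi_j(t_n),\qquad S=(\mathbf L+\lambda)R .$$
The matrix $R$ carries the memory. Since $\lambda^\theta\Phi'(t)\le Ct^{\gamma-1}$,
$$0\le\lambda^\theta R_{nj}\le C\int_{I_j}(t_n-t)^{\gamma-1}dt\le C\tau_jd_{nj}^{\gamma-1}.\tag{5.2}$$
It remains to prove that $\|S^{-1}\|\le C$.

**Lemma 8.**

(i) $S_{nn}\ge c>0$ for all $\lambda\ge0$, and
$$|S_{nj}|\le C\sum_{i=j}^nX^\alpha_{ni}\,Y_{ij}\,\frac{\tau_i}{d_{ij}}.\tag{5.3}$$
In particular $\|S\|\le C$.

(ii) For fixed $l$ and all $j\ge k$, the entry $S_{j+l,j}$ is one and the same function of $\mu=\lambda\tau_j^\alpha$ and $\rho_{j-k+2},\dots,\rho_{j+l}$. This function extends to a jointly continuous function with $\mu\in[0,\infty]$. At $\mu=\infty$ it equals $1$ for $l=0$ and $0$ for $l>0$.

*Proof.* (i) By Lemma 5, $S_{nn}\ge(\omega(\tau_n)+\lambda)\Phi(\tau_n)$. This is a positive continuous function of $\lambda\tau_n^\alpha$ with limit $1$ at infinity, so it is bounded below.

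We have $0\le\Phi_j\le C\tau_j^\alpha$ and $\lambda\Phi_j\le1$. For $n\le j+k$ this gives $|S_{nj}|\le C$, while the term $i=j$ in (5.3) is bounded below.

Now let $n>j+k$. Then $(\partial^\alpha+\lambda)\Phi_j(t_n)=0$, so
$$S_{nj}=L\Phi_j^n-\partial^\alpha\Phi_j(t_n).$$
We apply Lemma 5(ii), with $\eta_i=0$ for $i<j$ and $\eta_i=C\tau_j\tau_i^{k+1}d_{ij}^{\alpha-k-2}$ for $i\ge j$. These choices are admissible:

* For $j\le i\le j+k$, we have $|\chi|\le C\tau_j^\alpha$, which is comparable to $\eta_i$.
* For $i>j+k$, we have $t_{i-k}-t_j\ge c\,d_{ij}$. So $|\Phi_j^{(k+1)}|\le C\tau_jd_{ij}^{\alpha-k-2}$ on $[t_{i-k},t_i]$, and (2.3) applies.

Since $\tau_i^{-\alpha}\eta_i=CY_{ij}(\tau_i/d_{ij})^{k-\alpha}$ and $k-\alpha\ge1$, we obtain (5.3). Lemma 7 then bounds $\|S\|$.

(ii) We have
$$S_{nj}=\sum_{i=j}^n(\tau_j^\alpha L_{ni})(\tau_j^{-\alpha}R_{ij})+\lambda R_{nj}.$$
By scaling, each factor depends continuously on the stated variables alone. As $\mu\to\infty$, we have $0\le\tau_j^{-\alpha}R_{ij}\le1/\mu$ and $\lambda R_{nj}\to\mathbf 1_{n=j}$, locally uniformly in the ratios. ∎

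### 5.3 The frozen inverse

On the unit mesh with (S2), $S_{nj}=s_{n-j}(\mu)$ with $\mu=\lambda$. By Lemma 8, $s_l\in C[0,\infty]$ and $\sup_\mu|s_l|\le C(1+l)^{-1-\alpha}$. Put $s(z,\mu)=\sum_ls_l(\mu)z^l$, and fix $\beta=\alpha/2$.

**Lemma 9.** $1/s(z,\mu)=\sum_{l\ge0}a_l(\mu)z^l$, where $\sup_\mu|a_l(\mu)|\le C(1+l)^{-1-\beta}$.

*Proof.* We first show that $s(z,\mu)\neq0$ for $|z|\le1$ and $\mu\in[0,\infty]$. At $\mu=\infty$ we have $s=1$.

For finite $\mu$, the numbers $g_l=\Phi(l+1)-\Phi(l)$ decrease strictly to $0$. For $|z|<1$ we have $s=(\ell(z)+\mu)\sum g_lz^l$. By continuity,
$$(1-z)\,s(z,\mu)=(\ell(z)+\mu)\sum_{l\ge1}(g_{l-1}-g_l)(1-z^l),\qquad|z|\le1 .$$
For $z\ne1$, the first factor on the right is nonzero by Lemma 6(i), and the second has positive real part. For $0<\mu<\infty$, we have $s(1,\mu)=\mu\sum g_l=1$. By continuity, $s(1,0)=1$ as well.

Let $\mathcal W$ consist of the series $\sum f_lz^l$ with $f_l\in C([0,\infty];\mathbb C)$ and $(1+l)^{1+\beta}\|f_l\|_\infty\to0$. Give it the corresponding weighted supremum norm. We have
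$$\sum_{i=0}^l(1+i)^{-1-\beta}(1+l-i)^{-1-\beta}\le C(1+l)^{-1-\beta}.\tag{5.4}$$
So, under an equivalent norm, $\mathcal W$ is a commutative unital Banach algebra in which the polynomials in $z$ are dense.

A character of $\mathcal W$ restricts on $C[0,\infty]$ to evaluation at some $\mu$. It maps $z$ into the closed unit disc, since $\|z^l\|^{1/l}\to1$. Thus every character is evaluation at some point $(z,\mu)$. No character annihilates $s\in\mathcal W$, so $s$ is invertible in $\mathcal W$ by Gelfand's theorem. ∎

### 5.4 Inverting $S$

Let $m\ge2$ and $0<\delta\le1/m$. In this subsection, the constants $C$ and $c$ in the block estimates do not depend on $m$ or $\delta$.

Call $j$ *exceptional* if $j\le k$, or if $|\log\rho_i|>\delta$ for some $i\in[j-k+2,j]$. Let $J$ be an interval of indices containing no exceptional index. In $J$, steps whose indices differ by at most $2m$ have ratio at most $e^2$. For $j\le n$ in $J$, it follows that
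$$d_{nj}\le C(1+n-j)\tau_j\quad\text{if }n-j\le2m,\tag{5.5}$$
$$d_{nj}\ge c\,m\max(\tau_j,\tau_n)\quad\text{if }n-j\ge m/2.\tag{5.6}$$
Split the diagonal block of $S$ on $J$ as $S_J=S'+S''$, where $S'$ is the band $n-j\le m$.

**The tail.** If $n-j>m$, each index $i$ in (5.3) has $n-i\ge m/2$ or $i-j\ge m/2$. By (5.6),
$$X^\alpha_{ni}\,\tau_i/d_{ij}\le Cm^{-\beta}X^\beta_{ni}.$$
Hence $\|S''\|\le Cm^{-\beta}\|X^\beta\|\|Y\|\le Cm^{-\beta}$.

**The band.** Define a matrix on $J$ by $Q_{nj}=a_{n-j}(\lambda\tau_j^\alpha)$ for $0\le n-j\le m$, and $Q_{nj}=0$ otherwise. Lemma 9 and (5.5) give $|Q_{nj}|\le CX^\beta_{nj}$. So $\|Q\|\le C$.

The entry $(S'Q)_{nj}$ vanishes for $n-j>2m$. For $l=n-j\le2m$ and $\mu=\lambda\tau_j^\alpha$, Lemma 8(ii) and the compactness of $[0,\infty]$ give
$$(S'Q)_{nj}=\sum_{\substack{i+i'=l\\0\le i,i'\le m}}s_i(\mu)a_{i'}(\mu)+o(1).$$
Here $o(1)\to0$ as $\delta\to0$ with $m$ fixed, uniformly in $\lambda$, the indices and the mesh.

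For $l\le m$ the sum equals $\mathbf 1_{l=0}$. For $m<l\le2m$, by (5.4) and (5.5), its modulus is at most
$$C(1+l)^{-1-\beta}\le Cm^{-\beta/2}X^{\beta/2}_{nj}.$$
On the band $l\le2m$, (5.5) also bounds $X^\beta_{nj}$ below by a positive number depending only on $m$ and $\alpha$. So the $o(1)$ terms form a matrix of norm $o(1)$, by Lemma 7. Altogether,
$$\|S_JQ-I\|\le Cm^{-\beta/2}+o(1).$$
Choose first $m$, and then $\delta$, so that this is at most $\frac12$. Then $S_J^{-1}=Q(S_JQ)^{-1}$ has norm at most $C$.

**Assembling the blocks.** In case (b), this is the $\delta$ of the theorem. In case (a), at most $K=\Lambda^2/\delta^2$ ratios have $|\log\rho_i|>\delta$.

In both cases there are at most $k(K+1)$ exceptional indices. Make each of them a block of size one; its inverse is bounded by Lemma 8(i). The remaining indices form at most $k(K+1)$ intervals $J$ as above. Now (5.1) gives $\|S^{-1}\|\le C$.

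### 5.5 Conclusion

Put $G(\lambda)=(\mathbf L+\lambda)^{-1}=RS^{-1}$. By the spectral theorem,
$$A^\theta U^N=\sum_{j=1}^NA^\theta G_{Nj}(A)\,(F^j-L_{j0}U^0).$$
By (5.2),
$$\|A^\theta G_{Nj}(A)\|\le C\sum_nh_n|(S^{-1})_{nj}|.$$
We also have $|L_{j0}|\le Ct_j^{-\alpha}$, and
$$\sum_jh_jt_j^{-\alpha}\le\int_0^{t_N}(t_N-t)^{\gamma-1}t^{-\alpha}dt=Ct_N^{-\alpha\theta}.\tag{5.7}$$

In case (a), $\|S^{-1}\|_a\le C$ gives $\|A^\theta G_{Nj}(A)\|\le Ch_j$. In case (b), $\|S^{-1}\|_b\le C$ gives $\sum_j|(S^{-1})_{nj}|t_j^{-\alpha}\le Ct_n^{-\alpha}$. In each case, (5.7) yields the asserted estimate. ∎

## 6. Proof of Theorem 2

If $\kappa<\omega(\tau_n)$, step $n$ is uniquely solvable by Lemma 5(i) and the contraction principle.

**Consistency.** Let $\chi=\Pi u-u$. We claim that on every $I_i$,
$$\|\chi(t)\|\le\eta_i(t_i-t)/\tau_i,\qquad \eta_i=C\tau_i^{k+1}t_i^{\sigma-k-1}.$$
For $i>k$ this is (2.3), since $t_{i-k}$ and $t_i$ are comparable.

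For $i\le k$, $\eta_i$ is comparable to $\tau_1^\sigma$. Since $\|u(t)-u(0)\|\le Ct^\sigma$ and $\Pi$ preserves constants, $\|\chi\|\le C\tau_1^\sigma$ on $I_i$. Also $\|\chi'\|\le C\tau_1^{\sigma-1}$ on the right half of $I_i$, and $\chi(t_i)=0$. This proves the claim.

By Lemma 5(ii), the truncation errors $\xi_n=\|Lu^n-\partial^\alpha u(t_n)\|$ satisfy
$$\xi_n\le C\sum_{i\le n}X^\alpha_{ni}\,\tau_i^pt_i^{\sigma-k-1}.\tag{6.1}$$

**Stability.** Again it suffices to prove (1.2) at the last index $N$. Take $\theta=0$, and let $P_{nj}=\tau_jd_{nj}^{\alpha-1}$ for $j\le n$. The last row of $P$ is $(h_j)$. With $e_n=\|u(t_n)-U^n\|$, Theorem 1(a) gives the componentwise inequality
$$e\le C_0P(\kappa e+\xi).$$

Let $J$ be an interval of indices with $\sum_{n\in J}\tau_n\le b$. Since $\max(d_{Nn},d_{nj})\ge d_{Nj}/2$,
$$\|P_J\|_a\le2\max_{j\in J}\sum_{n\in J,\,n\ge j}\tau_n\big(d_{nj}^{\alpha-1}+d_{Nn}^{\alpha-1}\big)\le4b^\alpha/\alpha .$$
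In particular $\|P\|_a\le4T^\alpha/\alpha$.

Choose $b$ with $4C_0\kappa b^\alpha/\alpha\le\frac12$, and require $\max\tau_j\le b/2$. If $\kappa=0$, take $b=2T$, so this is no restriction. The indices split into at most $2T/b+1$ intervals of total length at most $b$ each. By (5.1), $Z=I-C_0\kappa P$ satisfies $\|Z^{-1}\|_a\le C$.

The triangular matrix $Z$ has positive diagonal and nonpositive off-diagonal entries, so $Z^{-1}\ge0$ entrywise. It also commutes with $P$. Thus $e\le C_0PZ^{-1}\xi$. By (6.1) and Lemma 7,
$$e_N\le C\sum_nh_n\xi_n\le C\sum_ih_i\,\tau_i^pt_i^{\sigma-k-1},$$
which is (1.2).

**Graded meshes.** Here $\tau_j\le rt_j/j$. So the $j$th term of (1.2) is at most $C\tau_jd_{nj}^{\alpha-1}t_j^{\sigma-\alpha}j^{-p}$. The terms with $j>n/2$ sum to at most $Ct_n^\sigma n^{-p}$, by (2.1). For $j\le n/2$ we have $d_{nj}\ge t_n/2$, and these terms sum to at most
$$Ct_n^{\alpha-1}\sum_{j\le n}t_j^{1+\sigma-\alpha}j^{-p-1}=Ct_n^\sigma n^{-q}\sum_{j\le n}j^{q-p-1}.$$
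This proves (1.3). ∎

## 7. Proof of Proposition 4

Formula (3.1) holds for every $k$. As $\alpha\to1$, $\omega$ tends to $0$ uniformly on $[1,\infty)$, and
$$\int_0^1\omega(s) b_i'(s)\,ds\to b_i'(0)=1.$$
Hence $\ell\to D_k$ locally uniformly in $|z|<1$.

**The case $k\ge7$.** The $k$-step BDF method violates the root condition [16, Theorem III.3.4]. That is, $D_k$ has a zero in $|z|<1$ or a multiple zero on $|z|=1$.

The second alternative is impossible. Indeed, $D_k'=-(1+w+\dots+w^{k-1})$ vanishes only if $|w|=1$. Together with $|z|=1$ this forces $w=e^{\pm i\pi/3}$. There $\pm\operatorname{Im}D_k=\sum_{l\le k}\sin(l\pi/3)/l>0$, by the Fejér–Jackson inequality.

By Hurwitz's theorem, $\ell$ therefore has a zero in $|z|<1$ for $\alpha$ near $1$. The Taylor coefficients $y_l$ of $1/\ell$ then satisfy $\limsup|y_l|^{1/l}>1$.

Take $H=\mathbb R$, $A=0$, $\tau_j=1/N$, $U^0=0$ and $F^n=\mathbf 1_{n=k}$. With either start, $U^N=N^{-\alpha}y_{N-k}$. This is unbounded in $N$, so both estimates of Theorem 1 fail.

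**The case $k=6$.** On the unit mesh, the matrix $M$ of Section 4 is Toeplitz with generating function $\ell(z)/(1-z)$. As $\alpha\to1$, its entries converge to the coefficients of $D_6/w$. At $w=1+i$, which corresponds to $z=-i$,
$$\operatorname{Re}(D_6/w)=1+\tfrac12+0-\tfrac12-\tfrac45-\tfrac23=-\tfrac7{15}<0 .$$
So the limiting quadratic form is negative on some finitely supported real sequence. By continuity, the form in Theorem 3 is negative on the same increments for $\alpha$ near $1$. ∎

## References

1. C. Quan, X. Wu, *Global-in-time $H^1$-stability of L2-1$_\sigma$ method on general nonuniform meshes for subdiffusion equation*, arXiv:2208.01384.
2. C. Quan, T. Tang, J. Yang, *How to define dissipation-preserving energy for time-fractional phase-field equations*, CSIAM Trans. Appl. Math. 1 (2020), 478–490.
3. M. Stynes, E. O'Riordan, J. L. Gracia, *Error analysis of a finite difference method on graded meshes for a time-fractional diffusion equation*, SIAM J. Numer. Anal. 55 (2017), 1057–1079.
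4. N. Kopteva, X. Meng, *Error analysis for a fractional-derivative parabolic problem on quasi-graded meshes using barrier functions*, SIAM J. Numer. Anal. 58 (2020), 1217–1238.
5. N. Kopteva, *Error analysis of an L2-type method on graded meshes for a fractional-order parabolic problem*, Math. Comp. 90 (2021), 19–40.
6. C. Quan, X. Wu, *$H^1$-norm stability and convergence of an L2-type method on nonuniform meshes for subdiffusion equation*, SIAM J. Numer. Anal. 61 (2023); arXiv:2205.06060.
7. C. Quan, S. Wang, S. Wang, J. Yang, *Coefficient recombination and error estimates for the L2 method for subdiffusion on nonuniform meshes*, arXiv:2610.39642.
8. N. Kopteva, L. Wang, *Error analysis of a backward L2 method on graded meshes for linear and semilinear subdiffusion equations*, arXiv:2610.23780.
9. J. Cao, C. Li, Y. Chen, *High-order approximation to Caputo derivatives and Caputo-type advection-diffusion equations (II)*, Fract. Calc. Appl. Anal. 18 (2015); H. Li, J. Cao, C. Li, part (III), J. Comput. Appl. Math. 299 (2016).
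10. R. Mokhtari, M. Ramezani, G. Haase, *Stability and convergence analyses of the FDM based on some L-type formulae for solving the subdiffusion equation*, Numer. Math. Theory Methods Appl. 14 (2021), 945–971.
11. J. Shi, M. Chen, Y. Yan, J. Cao, *Correction of high-order $L_k$ approximation for subdiffusion*, arXiv:2112.13609.
12. S. Kumari, A. K. Singh, V. Mehandiratta, M. Mehra, *High order approximation to Caputo derivative on graded mesh and time-fractional diffusion equation for non-smooth solutions*, arXiv:2309.13316.
13. K. Mustapha, B. Abdallah, K. M. Furati, *A discontinuous Petrov–Galerkin method for time-fractional diffusion equations*, SIAM J. Numer. Anal. 52 (2014), 2512–2529.
14. A. Bouchriti, M. Pierre, N. E. Alaa, *Gradient stability of high-order BDF methods and some applications*, J. Difference Equ. Appl. 26 (2020).
15. R. Gorenflo, A. A. Kilbas, F. Mainardi, S. V. Rogosin, *Mittag-Leffler Functions, Related Topics and Applications*, Springer, 2014.
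16. E. Hairer, S. P. Nørsett, G. Wanner, *Solving Ordinary Differential Equations I*, 2nd ed., Springer, 1993.
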